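\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\dvr}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathcal R}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Strong well-posedness for magneto-viscoelastic fluids]{A short proof of global strong well-posedness for a two-dimensional model of magneto-viscoelastic fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garcke, Knopf, Mitra and Schl\"omerkemper that a two-dimensional magneto-viscoelastic fluid model with an external magnetic field has a unique global strong solution. When the magnetization is measured in the inner product of $W^{1,2}$, the quadratic terms of the system cancel and the cubic term has a sign. The system can then be treated as a single equation of Navier--Stokes type. The proof consists of two Gronwall estimates and a contraction. It needs one interpolation inequality and no theory of weak solutions. The contraction estimate also yields strong stability and the smoothness of the control-to-state operator.
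\end{abstract}

\maketitle
\setlength\parskip{1ex}
\setlength\parindent{0ex}

\section{Introduction}

The flow of a magneto-viscoelastic fluid can be steered by an applied magnetic field. A control theory for such fluids starts from the fact that each field determines exactly one sufficiently regular flow. For the model derived in \cite{Forster}, this was proved in two dimensions by Garcke, Knopf, Mitra and Schl\"omerkemper \cite[Theorem~3.2]{GKMS}, and their results on stability and optimal control all rest on it. The purpose of this article is to give a simpler proof of that theorem.

Let $\Omega\subset\R^2$ be a bounded domain of class $C^3$ (in \cite{GKMS} it is of class $C^4$), let $T>0$, and put $Q_T=\Omega\times(0,T)$ and $\Sigma_T=\partial\Omega\times(0,T)$. The unknowns are the velocity $v$, the pressure $p$, the deformation tensor $F$ and the magnetization $M$, with values in $\R^2$, $\R$, $\R^{2\times2}$ and $\R^3$. Given constants $\nu,\kappa,\alpha>0$ and an external field $H:Q_T\to\R^3$, they obey
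\begin{subequations}\label{SYS}
\begin{alignat}{2}
\partial_tv+(v\cdot\nabla)v+\dvr(\nabla M\odot\nabla M-FF^T)+\nabla p&=\nu\Delta v+(\nabla H)^TM&&\quad\text{in }Q_T,\label{SYS:v}\\
\dvr v&=0&&\quad\text{in }Q_T,\\
\partial_tF+(v\cdot\nabla)F-\nabla v\,F&=\kappa\Delta F&&\quad\text{in }Q_T,\label{SYS:F}\\
\partial_tM+(v\cdot\nabla)M+\alpha^{-2}(|M|^2-1)M&=\Delta M+H&&\quad\text{in }Q_T,\label{SYS:M}\\
v=0,\quad F=0,\quad\partial_nM&=0&&\quad\text{on }\Sigma_T,\\
(v,F,M)(0)&=(v_0,F_0,M_0)&&\quad\text{in }\Omega.
\end{alignat}
\end{subequations}
Our conventions are $(\nabla f)_{ij}=\partial_jf_i$ and $\nabla M\odot\nabla M=(\nabla M)^T\nabla M$, and the divergence of a matrix is taken row by row.

\subsection{Contents and main results}

After collecting some linear theory in Section~\ref{SEC:PRE}, we prove the following.
\begin{itemize}[leftmargin=*,itemsep=1ex]
\item \textbf{Strong well-posedness.} Theorem~\ref{THM:MAIN} is \cite[Theorem~3.2]{GKMS}, with the same data, the same solution class and the same estimate. Its proof occupies Section~\ref{SEC:EX} and quotes no result about nonlinear partial differential equations.
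\item \textbf{Stability.} Theorem~\ref{THM:STAB} shows that the solution is a Lipschitz function of the field and the initial data on bounded sets. It contains \cite[Theorems~4.1 and~4.2]{GKMS}.
\item \textbf{The control-to-state operator.} Proposition~\ref{PROP:SMOOTH} shows that this operator is of class $C^\infty$ with values in the space of strong solutions. In \cite[Section~5.3]{GKMS} it is shown to be Fr\'echet differentiable with values in $L^2(Q_T)$.
\end{itemize}
The last two results are by-products of the proof of the first. We do not revisit the adjoint system or the optimality conditions of \cite{GKMS}.

\subsection{Comments on the method}

The proof in \cite{GKMS} discretizes the velocity, solves for $F$ and $M$ by two further Galerkin schemes, and couples these problems by Schauder's theorem. It then bounds a higher-order functional containing $\Delta M-\alpha^{-2}(|M|^2-1)M$ term by term and passes to the limit. The basic energy estimate and the limit passage are taken from the weak existence theory of \cite{Forster}, and uniqueness is taken from \cite{SZ}.

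We replace all of this by two observations about the vector $U=(v,F,M,\nabla M)$. First, every quadratic term in \eqref{SYS} that does not involve $H$, and also the gradient of $(v\cdot\nabla)M$, is a sum of products $U_i\,\partial_jU_k$. One estimate therefore covers all these terms. Second, the quartic part of the physical energy is not needed. In the balance for $\int_\Omega|U|^2$, the quadratic terms cancel and the term $|M|^2M$ is dissipative. Since $\int_\Omega|U|^2$ is the square of a Hilbert norm in which the linear part of \eqref{SYS} is self-adjoint, the classical argument for the two-dimensional Navier--Stokes equations applies to the whole system at once.

\subsection{Bibliographical remarks}

We know of no earlier proof of Theorem~\ref{THM:MAIN} other than the one in \cite{GKMS}. The tools used here are known, and our contribution is to reduce the theorem to them.

The closest work in method is that of Brze\'zniak, Hausenblas and Razafimandimby \cite{BHR} on stochastic penalized liquid crystal flow. They construct local strong solutions by a fixed point argument and show that these are global in two dimensions. Their scale of spaces is the one used below, without the component $F$; the force $(\nabla H)^TM$ does not occur in their model. Chueshov and Millet \cite{CM} treat many coupled planar fluid models as one abstract equation with an energy-conserving quadratic term. Maximal regularity is applied to liquid crystals in \cite{HNPS}, and to magneto-viscoelastic fluids with the constraint $|M|=1$ in \cite{DSS}. The introduction of \cite{SS} reviews the recent literature.

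The cancellations of the magnetic and the elastic stress are those of \cite{LL} and \cite{LLZ}. The quantity $\int_\Omega|U|^2$ is used for the difference of two solutions in \cite[Section~4.1]{GKMS}, following \cite{SZ}. Testing a monotone nonlinearity with $-\Delta M$ is a standard device for reaction--diffusion equations \cite[Chapter~III]{Temam}. For the Navier--Stokes equations, the construction by iteration is familiar from \cite{FK}, and the two successive Gronwall estimates can be found in \cite{CF}. The use of the implicit function theorem in Section~\ref{SEC:CTS} is standard in optimal control \cite{Tro}.

\section{Functional spaces and preliminaries}\label{SEC:PRE}

Function spaces are taken over $\Omega$ unless indicated otherwise. The letter $C$ stands for constants that depend only on $\Omega,\nu,\kappa,\alpha$. We write $L^2_{\dvr}$ and $W^{1,2}_{0,\dvr}$ for the closures of the solenoidal test fields in $L^2$ and $W^{1,2}$, and we put
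\[
W^{2,2}_n=\{f\in W^{2,2}:\partial_nf=0\text{ on }\partial\Omega\},\qquad \HH=L^2(0,T;W^{1,2}(\Omega;\R^3)).
\]
We use three textbook facts.
\begin{enumerate}[label=(P\arabic*),leftmargin=*,itemsep=1ex]
\item\label{P:AG} \emph{Agmon's inequality} \cite[Theorem~5.8]{AF}: $\|f\|_{L^\infty}^2\le C\|f\|_{L^2}\|f\|_{W^{2,2}}$ for all $f\in W^{2,2}$.
\item\label{P:HE} \emph{Helmholtz decomposition} \cite[Chapter~IV]{BF}: the orthogonal complement of $L^2_{\dvr}$ in $L^2$ is $\nabla W^{1,2}$. Thus $f=\PP f+\nabla\Pi f$, where $\PP$ is the orthogonal projection onto $L^2_{\dvr}$ and $\Pi$ is a bounded linear map from $L^2$ to the functions in $W^{1,2}$ with mean zero.
\item\label{P:EL} \emph{Elliptic regularity} (\cite[Chapters~III and~IV]{BF}, \cite[Chapter~2]{Gri}): the operators $-\PP\Delta$ in $L^2_{\dvr}$, $-\Delta$ in $L^2$ and $L:=1-\Delta$ in $L^2$, with the respective domains $W^{2,2}\cap W^{1,2}_{0,\dvr}$, $W^{2,2}\cap W^{1,2}_0$ and $W^{2,2}_n$, are positive and self-adjoint with compact inverses. Their square roots have the domains $W^{1,2}_{0,\dvr}$, $W^{1,2}_0$ and $W^{1,2}$. If $f\in W^{2,2}_n$ and $Lf\in W^{1,2}$, then $f\in W^{3,2}$.
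\end{enumerate}

For triples $u=(v,F,M)$ we introduce the spaces
\begin{align*}
X_0&=L^2_{\dvr}\times L^2\times W^{1,2},\\
X_1&=W^{1,2}_{0,\dvr}\times W^{1,2}_0\times W^{2,2}_n,\\
X_2&=X_1\cap(W^{2,2}\times W^{2,2}\times W^{3,2}).
\end{align*}
We define an inner product on $X_0$ and an operator $A:X_2\to X_0$ by
\begin{align*}
(u,\tilde u)&=\int_\Omega \big(v\cdot\tilde v+F:\tilde F+M\cdot\tilde M+\nabla M:\nabla\tilde M\big),\\
Au&=(-\nu\PP\Delta v,\,-\kappa\Delta F,\,M-\Delta M).
\end{align*}
The map $L^{1/2}:W^{1,2}\to L^2$ is unitary. Hence the restriction of $L$ to $D(L^{3/2})=W^{3,2}\cap W^{2,2}_n$ is self-adjoint in $W^{1,2}$, and its square root has the domain $D(L)=W^{2,2}_n$. It follows that $A$ is positive and self-adjoint in $X_0$ with compact inverse, and that $X_k=D(A^{k/2})$ for $k=0,1,2$. By the closed graph theorem, the norm
\[
|u|_k:=(A^{k/2}u,A^{k/2}u)^{1/2}
\]
is equivalent on $X_k$ to the norm of $W^{k,2}\times W^{k,2}\times W^{k+1,2}$.

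For an interval $I=[a,b]$ with $a<b$, we set
\[
\EE(I)=W^{1,2}(I;X_0)\cap L^2(I;X_2),\qquad \|u\|_I^2=\sup_I|u|_1^2+\int_I\big(|u'|_0^2+|u|_2^2\big).
\]
The following classical lemma shows in particular that $\EE(I)$ is a Banach space with this norm.

\begin{lem}\label{LEM:LIN}
The space $\EE(I)$ embeds into $C(I;X_1)$. For $u\in\EE(I)$, the function $|u|_1^2$ is absolutely continuous and
\begin{equation}\label{ID}
\ddt|u|_1^2+|u'|_0^2+|u|_2^2=|u'+Au|_0^2 .
\end{equation}
For $\xi\in X_1$ and $g\in L^2(I;X_0)$, the problem $u'+Au=g$, $u(a)=\xi$ has exactly one solution $u\in\EE(I)$, and
\begin{equation}\label{MR}
\|u\|_I\le2|\xi|_1+2\|g\|_{L^2(I;X_0)}.
\end{equation}
\end{lem}

\begin{proof}
Let $P_n$ be the orthogonal projection onto the span of the first $n$ eigenvectors of $A$. If $u=P_nu$, then $\ddt|u|_1^2=2(u',Au)$. This gives \eqref{ID} and also
\[
\sup_I|u|_1^2\le\int_I\big(|I|^{-1}|u|_1^2+|u'|_0^2+|u|_2^2\big).
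\]
For general $u\in\EE(I)$, this inequality applied to $P_nu-P_mu$ shows that $P_nu\to u$ in $C(I;X_1)$, so the integrated form of \eqref{ID} passes to the limit. It implies \eqref{MR} and hence uniqueness. For the data $(P_n\xi,P_ng)$ the problem is a linear system of ordinary differential equations. By \eqref{MR} these solutions form a Cauchy sequence, whose limit is the required solution.
\end{proof}

\section{Global existence}\label{SEC:EX}

A \emph{strong solution} of \eqref{SYS} is a quadruple in the class \eqref{REG} below that satisfies the equations almost everywhere and attains the initial data.

\begin{thm}\label{THM:MAIN}
Let $T>0$, $v_0\in W^{1,2}_{0,\dvr}$, $F_0\in W^{1,2}_0$, $M_0\in W^{2,2}_n$ and $H\in\HH$. Then \eqref{SYS} has exactly one strong solution
\begin{equation}\label{REG}
\left\{\begin{aligned}
&v\in L^\infty(0,T;W^{1,2}_{0,\dvr})\cap L^2(0,T;W^{2,2})\cap W^{1,2}(0,T;L^2),\\
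&p\in L^2(0,T;W^{1,2}),\quad\textstyle\int_\Omega p=0,\\
&F\in L^\infty(0,T;W^{1,2}_0)\cap L^2(0,T;W^{2,2})\cap W^{1,2}(0,T;L^2),\\
&M\in L^\infty(0,T;W^{2,2}_n)\cap L^2(0,T;W^{3,2})\cap W^{1,2}(0,T;W^{1,2}).
\end{aligned}\right.
\end{equation}
For every $t\in[0,T]$ it satisfies
\begin{equation}\label{EST}
\begin{aligned}
&\|v(t)\|_{W^{1,2}}^2+\|F(t)\|_{W^{1,2}}^2+\|M(t)\|_{W^{2,2}}^2\\
&\qquad+\int_0^t\big(\|v\|_{W^{2,2}}^2+\|F\|_{W^{2,2}}^2+\|M\|_{W^{3,2}}^2\big)\le c,
\end{aligned}
\end{equation}
where $c$ depends only on $\Omega,\nu,\kappa,\alpha$ and on upper bounds for $T$, $\|v_0\|_{W^{1,2}}$, $\|F_0\|_{W^{1,2}}$, $\|M_0\|_{W^{2,2}}$ and $\|H\|_\HH$.
\end{thm}

Applying $\PP$ to \eqref{SYS:v} turns the system into the equation
\begin{equation}\label{ABS}
u'+Au=N_H(u):=B(u)+K(u)+G_H(u),\qquad u(0)=u_0:=(v_0,F_0,M_0),
\end{equation}
where, with $\beta(u)=(v\cdot\nabla)v+\dvr(\nabla M\odot\nabla M-FF^T)$,
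\begin{align*}
B(u)&=\big(-\PP\beta(u),\ \nabla v\,F-(v\cdot\nabla)F,\ -(v\cdot\nabla)M\big),\\
K(u)&=\big(0,\ 0,\ -\alpha^{-2}|M|^2M\big),\\
G_H(u)&=\big(\PP[(\nabla H)^TM],\ 0,\ (1+\alpha^{-2})M+H\big).
\end{align*}
We solve \eqref{ABS} in $\EE([0,T])$ and recover the pressure at the end. The next lemma contains everything we need to know about $N_H$.

\begin{lem}\label{LEM:STR}
Let $u,w\in X_2$ and $H\in W^{1,2}$. Put $[u]=|u|_0^{1/2}|u|_2^{1/2}$ and $h=1+\|H\|_{W^{1,2}}$. Then
\begin{alignat}{2}
|B(u)|_0&\le C[u]\,|u|_1,&\qquad |B(u)-B(w)|_0&\le C\big([u-w]\,|u|_1+[w]\,|u-w|_1\big),\label{E:B}\\
|K(u)|_0&\le C|u|_0|u|_1^2,& |K(u)-K(w)|_0&\le C\big(|u|_1+|w|_1\big)^2|u-w|_1,\label{E:K}\\
|G_H(0)|_0&\le h,& |G_H(u)-G_H(w)|_0&\le Ch\,|u-w|_1.\label{E:G}
\end{alignat}
Moreover,
\begin{equation}\label{SIGN}
(B(u),u)=0\qquad\text{and}\qquad(K(u),u)\le0.
\end{equation}
\end{lem}

\begin{proof}
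\textit{Step 1. The estimates.} Let $U$ be the vector of all entries of $v$, $F$, $M$ and $\nabla M$, and let $W$ be formed from $w$ in the same way. Then $\|U\|_{W^{k,2}}\le C|u|_k$ for $k=0,1,2$, so $\|U\|_{L^\infty}\le C[u]$ by \ref{P:AG}. Each entry of
\[
\beta(u),\qquad\nabla v\,F-(v\cdot\nabla)F,\qquad(v\cdot\nabla)M,\qquad\nabla[(v\cdot\nabla)M]
\]
is a linear combination of products $U_i\,\partial_jU_k$ with constant coefficients, and
\[
\|U_i\,\partial_jU_k-W_i\,\partial_jW_k\|_{L^2}\le\|U-W\|_{L^\infty}\|\nabla U\|_{L^2}+\|W\|_{L^\infty}\|\nabla(U-W)\|_{L^2}.
\]
This proves \eqref{E:B}, whose first part is the case $w=0$. It also proves the same bounds for $\beta$ in $L^2$.

By the product rule,
\[
\|f_1f_2f_3\|_{W^{1,2}}\le C\sum_{i=1}^3\|f_i\|_{W^{1,2}}\prod_{j\ne i}\|f_j\|_{L^\infty}.
\]
Since $\|M\|_{W^{1,2}}\le|u|_0\le C|u|_1$ and $\|M\|_{L^\infty}\le C|u|_1$, this gives \eqref{E:K}; for the difference, exchange one factor at a time. Finally, \eqref{E:G} holds because $G_H$ is affine and $\|(\nabla H)^TM\|_{L^2}\le h\|M\|_{L^\infty}$.

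\textit{Step 2. The signs.} As $\partial_nM=0$, the $W^{1,2}$ inner product of any $\varphi\in W^{1,2}$ with $M$ equals $\int_\Omega\varphi\cdot(M-\Delta M)$. Together with $\dvr(\nabla M\odot\nabla M)=\frac12\nabla|\nabla M|^2+(\nabla M)^T\Delta M$, this yields
\begin{align*}
(B(u),u)&=-\frac12\int_\Omega v\cdot\nabla|U|^2+\int_\Omega\big(\dvr(FF^T)\cdot v+(\nabla v\,F):F\big)\\
&\quad+\int_\Omega\big([(v\cdot\nabla)M]\cdot\Delta M-[(\nabla M)^T\Delta M]\cdot v\big).
\end{align*}
The first two integrands are the divergences of $|U|^2v$ and $FF^Tv$, and these fields vanish on $\partial\Omega$. The third integrand is zero. Hence $(B(u),u)=0$. For the cubic term, differentiation gives
\[
-\alpha^2(K(u),u)=\int_\Omega\big(|M|^4+|M|^2|\nabla M|^2+2|(\nabla M)^TM|^2\big)\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:MAIN}]
Put $h(t)=1+\|H(t)\|_{W^{1,2}}$ and fix a number $r$ such that
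\begin{equation}\label{DATA}
|u_0|_1\le r\qquad\text{and}\qquad\int_0^Th^2\le r.
\end{equation}
In particular $T\le r$. We write $C_r$ for constants that depend only on $r,\Omega,\nu,\kappa,\alpha$.

\textit{Step 1. A priori estimate.} Let $u\in\EE([0,\tau])$ solve \eqref{ABS}, where $0<\tau\le T$. We take the inner product with $u$. By \eqref{SIGN} and \eqref{E:G},
\[
\frac12\ddt|u|_0^2+|u|_1^2\le Ch\,(1+|u|_1)\,|u|_0\le\frac12\big(1+|u|_1^2\big)+Ch^2|u|_0^2,
\]
so Gronwall's inequality gives
\begin{equation}\label{AP:0}
\sup_{[0,\tau]}|u|_0^2+\int_0^\tau|u|_1^2\le C_r.
\end{equation}
Next, \eqref{ID}, \eqref{E:B}--\eqref{E:G} and Young's inequality show that
\begin{align*}
\ddt|u|_1^2+|u'|_0^2+|u|_2^2=|N_H(u)|_0^2
&\le C|u|_0|u|_1^2|u|_2+C|u|_0^2|u|_1^4+Ch^2\big(1+|u|_1^2\big)\\
&\le\frac12|u|_2^2+C\big(|u|_0^2|u|_1^2+h^2\big)\big(1+|u|_1^2\big).
\end{align*}
By \eqref{DATA} and \eqref{AP:0}, the integral of $|u|_0^2|u|_1^2+h^2$ over $[0,\tau]$ is at most $C_r$. A second application of Gronwall's inequality provides a number $\rho\ge r$, depending only on $r,\Omega,\nu,\kappa,\alpha$, such that
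\begin{equation}\label{AP}
\|u\|_{[0,\tau]}\le\rho.
\end{equation}

\textit{Step 2. Contraction on short intervals.} Set $R=4(\rho+1)$. For $I=[a,b]\subset[0,T]$, let $\mathcal B_I$ be the closed ball of radius $R$ about $0$ in $\EE(I)$, and put $\mu=\int_Ih^2\ge|I|$. For every $z\in\EE(I)$, the Cauchy--Schwarz inequality gives
\[
\int_I[z]^2\le\sup_I|z|_0\int_I|z|_2\le C\mu^{1/2}\|z\|_I^2.
\]
Hence, by \eqref{E:B}--\eqref{E:G}, all $u,w\in\mathcal B_I$ satisfy
\[
\|N_H(u)-N_H(w)\|_{L^2(I;X_0)}\le C\big(R\mu^{1/4}+R^2\mu^{1/2}+\mu^{1/2}\big)\|u-w\|_I.
\]
We can therefore choose $\delta\in(0,1]$, depending only on $R$ and $C$, such that $\mu\le\delta$ implies
\begin{equation}\label{CON}
\|N_H(u)-N_H(w)\|_{L^2(I;X_0)}\le\tfrac14\|u-w\|_I\qquad\text{for all }u,w\in\mathcal B_I.
\end{equation}
Suppose that $\mu\le\delta$ and $|\xi|_1\le\rho$. For $u\in\mathcal B_I$, let $\Phi(u)\in\EE(I)$ be the solution $z$ of $z'+Az=N_H(u)$, $z(a)=\xi$. By \eqref{MR} and \eqref{CON}, the map $\Phi$ has Lipschitz constant at most $\frac12$, and $\|\Phi(0)\|_I\le2\rho+2\mu^{1/2}\le R/2$. Thus $\Phi$ is a contraction of $\mathcal B_I$ into itself. Consequently, the problem $u'+Au=N_H(u)$, $u(a)=\xi$ has exactly one solution in $\mathcal B_I$.

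\textit{Step 3. Existence and uniqueness on $[0,T]$.} Divide $[0,T]$ into $n=\lceil r/\delta\rceil$ consecutive intervals $I_j=[t_{j-1},t_j]$ on which $h^2$ has equal integrals. Each of these integrals is at most $\delta$. Since $|u_0|_1\le\rho$, Step~2 solves \eqref{ABS} on $I_1$. If $u$ solves \eqref{ABS} on $[0,t_j]$ with $j<n$, then $|u(t_j)|_1\le\rho$ by \eqref{AP}, and Step~2 continues it to a solution in $\EE([0,t_{j+1}])$. After $n$ steps we have a solution in $\EE([0,T])$.

By \eqref{AP}, every solution in $\EE([0,T])$ restricts to an element of $\mathcal B_{I_j}$ for each $j$. By Step~2 it therefore agrees with $u$ on $I_1,\dots,I_n$ in turn.

\textit{Step 4. The pressure.} By Lemma~\ref{LEM:LIN}, the conditions on $u=(v,F,M)$ in \eqref{REG} are equivalent to $u\in\EE([0,T])$. For such $u$, the bounds in the proof of Lemma~\ref{LEM:STR} show that
\begin{equation}\label{RES}
\RR(H,u):=\nu\Delta v+(\nabla H)^TM-\beta(u)-\partial_tv\in L^2(Q_T).
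\end{equation}
The last two components of \eqref{ABS} are \eqref{SYS:F} and \eqref{SYS:M}. The first one says that $\PP\RR(H,u)=0$. By \ref{P:HE}, this holds if and only if \eqref{SYS:v} is satisfied with some $p$ as in \eqref{REG}, and then necessarily $p=\Pi\RR(H,u)$. So the strong solutions of \eqref{SYS} correspond one-to-one to the solutions of \eqref{ABS} in $\EE([0,T])$. Finally, \eqref{EST} follows from \eqref{AP} and the equivalence of norms.
\end{proof}

\begin{remark}
The statement in \cite{GKMS} lists $|\Omega|$ among the quantities on which $c$ depends. This has to be read as dependence on $\Omega$, whose elliptic constants enter the proof there as well. The area alone does not suffice. To see this, consider the annuli $\eps<|x|<(1+\eps^2)^{1/2}$ with $\eps<\frac14$, which all have area $\pi$. Fix a smooth function $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[\frac34,\infty)$, and let
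\[
M=\big(\chi(|x|)(1+\eps^2|x|^{-2})x_1,\,0,\,0\big),\qquad H=-\Delta M+\alpha^{-2}(|M|^2-1)M.
\]
With $v=0$, $F=0$ and $p=H\cdot M-\frac12|\nabla M|^2-\frac1{4\alpha^2}(|M|^2-1)^2+\text{const}$, this is a stationary solution. As $\eps\to0$, the norms of $M$ in $W^{1,\infty}$ and $W^{2,2}$ stay bounded. So does $\|H\|_{W^{1,2}}$, because $M$ is harmonic for $|x|<\frac12$. However, $\|M\|_{W^{3,2}}$ grows like $\eps^{-1}$.
\end{remark}

\section{Stability estimates}\label{SEC:STAB}

From now on we write $\EE=\EE([0,T])$. The product estimates in the proof of Lemma~\ref{LEM:STR} show that the maps
\begin{equation}\label{POLY}
(H,u)\mapsto N_H(u)\in L^2(0,T;X_0)\qquad\text{and}\qquad(H,u)\mapsto\RR(H,u)\in L^2(Q_T)
\end{equation}
are continuous polynomials on $\HH\times\EE$, that is, finite sums of bounded multilinear maps evaluated on the diagonal. In particular, they are smooth, and they are Lipschitz on bounded sets.

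\begin{thm}\label{THM:STAB}
Let the data $(u_0,H)$ and $(\tilde u_0,\tilde H)$ in $X_1\times\HH$ both satisfy \eqref{DATA}. Then the corresponding strong solutions obey
\[
\|u-\tilde u\|_{[0,T]}+\|p-\tilde p\|_{L^2(0,T;W^{1,2})}\le C_r\big(|u_0-\tilde u_0|_1+\|H-\tilde H\|_\HH\big).
\]
\end{thm}

\begin{proof}
Both solutions satisfy \eqref{AP}. With $\overline H=H-\tilde H$, the difference $z=u-\tilde u$ solves
\[
z'+Az=N_H(u)-N_H(\tilde u)+\big(\PP[(\nabla\overline H)^T\tilde M],\,0,\,\overline H\big).
\]
Let $I_1,\dots,I_n$ be the intervals chosen for $H$ in Step~3 above. By \eqref{MR} and \eqref{CON},
\[
\|z\|_{I_j}\le2|z(t_{j-1})|_1+\tfrac12\|z\|_{I_j}+C(1+\rho)\|\overline H\|_\HH .
\]
We absorb the middle term and use $|z(t_j)|_1\le\|z\|_{I_j}$. Since $n\le C_r$, induction on $j$ gives the bound for $z$. The bound for the pressure follows from $p=\Pi\RR(H,u)$.
\end{proof}

\section{The control-to-state operator}\label{SEC:CTS}

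\begin{prop}\label{PROP:SMOOTH}
For fixed $u_0\in X_1$, the control-to-state operator $H\mapsto(u,p)$ is of class $C^\infty$ from $\HH$ to $\EE\times L^2(0,T;W^{1,2})$. The derivative of $u$ in the direction $\widehat H$ is the unique solution $z\in\EE$ of
\[
z'+Az-DN_H(u)z=\big(\PP[(\nabla\widehat H)^TM],\,0,\,\widehat H\big),\qquad z(0)=0.
\]
\end{prop}

\begin{proof}
By \eqref{POLY}, the map $\Psi(H,u)=(u'+Au-N_H(u),\,u(0)-u_0)$ is smooth from $\HH\times\EE$ to $L^2(0,T;X_0)\times X_1$. By Theorem~\ref{THM:MAIN}, its zero set is the graph of $H\mapsto u$. At a zero we have $\|u\|_{I_j}\le\rho<R$, so \eqref{CON} shows that $DN_H(u):\EE(I_j)\to L^2(I_j;X_0)$ has norm at most $\frac14$. By \eqref{MR} and the contraction principle, the linear problem
\[
z'+Az-DN_H(u)z=g,\qquad z(0)=\xi
\]
is then uniquely solvable on $I_1,\dots,I_n$ in turn, for all $g\in L^2(0,T;X_0)$ and $\xi\in X_1$. Thus $D_u\Psi(H,u)$ is an isomorphism. The implicit function theorem gives the assertions about $u$, and $p=\Pi\RR(H,u)$ is smooth as well.
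\end{proof}

\end{document}
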